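\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\crs}{\operatorname{cr}}

\title{A Kuratowski-Type Theorem for Strip Planarity and Level Planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimal negative instances of {\sc Strip Planarity} and of {\sc Level Planarity}, which already for trees follow infinitely many patterns. We prove that all of them have treewidth at most~$4$. This is the bound that Kuratowski's theorem gives for ordinary planarity, and it is optimal for {\sc Strip Planarity}. No such bound exists for simultaneous embeddings of two graphs.
\end{abstract}

\section{Introduction}

Drawings of hierarchical data often prescribe the height of each vertex. In {\sc Level Planarity} each vertex must lie on a given horizontal line and edges must be $y$-monotone. In the more general {\sc Strip Planarity} problem~\cite{strip} each vertex must lie in a given horizontal strip. In both cases the drawing must have no crossings.

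Angelini and Da Lozzo~\cite{pipes} studied {\sc Strip Planarity} as a case of {\sc C-Planarity with Pipes}, and gave algorithms for instances whose clusters have few components of certain types. The algorithmic questions in this area have since been settled. Polynomial-time algorithms are known for embedded pipes~\cite{aft,fk}, for {\sc C-Planarity}~\cite{bfr,ft}, and for Simultaneous Embedding with Fixed Edges ({\sc SEFE}) of two graphs~\cite{fpr}.

These algorithms do not tell us what a negative instance looks like. Call an instance an \emph{obstruction} if it is negative and all its proper subgraphs are positive. For planarity, the obstructions are the subdivisions of $K_5$ and $K_{3,3}$. The search for an analogue for {\sc Level Planarity} goes back to Di Battista and Nardelli~\cite{dn}, who solved the case of hierarchies. Healy, Kuusik, and Leipert~\cite{hkl} proposed a list of patterns for all level graphs. Fowler and Kobourov~\cite{fowler} found that it misses some trees. Estrella-Balderrama, Fowler, and Kobourov~\cite{efk} then showed that trees alone need infinitely many patterns.

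The result closest to ours is due to Fulek~\cite{fulek}. He characterized the \emph{embedded} graphs that are strip planar by two forbidden configurations. For a variable embedding there are Hanani--Tutte theorems~\cite{fk,fpss}, but these place no restriction on the shape of an obstruction. To our knowledge, nothing excluded that obstructions contain arbitrarily large grids. Kuratowski-type theorems for other constraints are known for partially embedded graphs~\cite{jkr} and for drawings up to homotopy~\cite{dubois}.

\medskip\noindent{\bf Our contributions.}
We prove that a graph is strip planar, or level planar, if and only if all its subgraphs of treewidth at most~$4$ are (Section~\ref{se:obstructions}). There is no assumption on the embedding, the connectivity, the degrees, or the number of strips. We prove more: no triconnected component of a planar obstruction contains two disjoint theta graphs. Our result constrains the shape of every obstruction; it does not list them.

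The proof has three parts. We first characterize {\sc Strip Planarity} by bilinear forms at the vertices (Section~\ref{se:char}). We then use this characterization to combine drawings of proper subgraphs whenever two disjoint thetas are present (Section~\ref{se:glue}). Finally, we show that planar graphs without two disjoint thetas have treewidth at most~$4$ (Section~\ref{se:thetas}).

The theorem is not inherited from {\sc SEFE}, to which both problems reduce. We show that every planar graph occurs as a minor in some obstruction to {\sc SEFE}.

\section{Preliminaries}

Graphs are finite and simple. A \emph{theta} is the union of three internally disjoint paths between two \emph{branch vertices}. Linear algebra is over $\mathbb F_2$, and sets of edges are identified with vectors. For a set $\alpha$ of edges, $\alpha_v$ is the set of its edges incident to the vertex $v$.

\smallskip\noindent{\bf Strips and levels.}
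A \emph{strip graph} is a graph $G=(V,E)$ with a map $\gamma\colon V\to\mathbb Z$. Let $\ell_i$ be the line $y=i+\frac12$. \emph{Strip $i$} is the region between $\ell_{i-1}$ and $\ell_i$. In a \emph{strip drawing}, each vertex $v$ lies inside strip $\gamma(v)$ and each edge crosses each line $\ell_i$ at most once. Drawings are in general position and edges are simple curves. The graph is \emph{strip planar} if it has a strip drawing without crossings.

Edges may span many strips. A strip graph is \emph{proper} if $|\gamma(u)-\gamma(v)|\le 1$ for each edge $uv$. Subdividing each edge once in every intermediate strip gives an equivalent proper instance.

A \emph{level graph} is a strip graph in which adjacent vertices have different values of $\gamma$. It is \emph{level planar} if it has a planar drawing with each vertex $v$ on the line $y=\gamma(v)$ and with strictly $y$-monotone edges. For both problems, different components can be drawn side by side, so obstructions are connected.

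\smallskip\noindent{\bf Bridges.}
A \emph{bridge} of a cycle $C$ is either a chord of $C$, or a component of $G-V(C)$ together with its incident edges. Its \emph{attachments} are its vertices on $C$. Two bridges \emph{overlap} if they share three attachments or have two pairs of attachments that alternate along $C$. In a planar graph, an assignment of the bridges to the two sides of $C$ is realized by a planar embedding if and only if no two bridges on the same side overlap~\cite{tutte}. By Whitney's theorem, a subdivision of a triconnected planar graph has a unique embedding in the sphere, up to reflection.

\smallskip\noindent{\bf Treewidth.}
Treewidth does not increase under taking minors, and the treewidth of a clique-sum is at most the maximum over its summands. A planar graph has treewidth at most~$3$ if and only if it has neither the octahedron nor the pentagonal prism as a minor~\cite{apc}.

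\smallskip\noindent{\bf Even drawings.}
Two edges are \emph{independent} if they share no vertex. We need the following case of a theorem of Fulek and Kyn\v{c}l.

\begin{theorem}[\cite{fk}]\label{th:ht}
If a proper strip graph has a strip drawing in which any two independent edges cross an even number of times, then it is strip planar.
\end{theorem}

Theorem~1 of~\cite{fk} proves this for arbitrary embedded pipes, with a single exception: an iterated derivative of the instance may contain a negative cycle. As shown there, such a cycle is the derivative of a cycle of $G$, which is then negative as well. This cannot happen for strips, because every cycle is strip planar. Indeed, cut the cycle at a lowest and at a highest vertex. Draw the two paths side by side as $x$-monotone curves, and reunite their ends inside the bottom and top strips.

\section{A Characterization of Strip Planarity}\label{se:char}

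In this section we replace the rotation at each vertex by a linear object, so that rotations taken from different drawings can be added.

A \emph{band} $I=[a,b]$ is the union of strips $a,\dots,b$. A \emph{chain} of $I$ is a set $\alpha$ of edges that meet $I$, such that $|\alpha_v|$ is even for every vertex $v$ in $I$. Its \emph{ends} are the crossings of its edges with $\ell_{a-1}$ and $\ell_b$. The chain is \emph{closed below} if it has no end on $\ell_{a-1}$, and \emph{closed above} if it has no end on $\ell_b$.

Two chains of the same band form a \emph{test pair} if at least one of them is closed below and at least one of them is closed above. Test pairs are a modulo~$2$ version of the caps and cups of~\cite{fulek}.

A \emph{state} at a vertex $v$ is a bilinear form $\lambda_v$ on the space of even-size sets of edges at $v$, such that $\lambda_v(x,x)=|x|/2 \bmod 2$. The sum of two states is an alternating form. Adding an alternating form to a state gives a state.

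A clockwise rotation $e_1,\dots,e_m$ at $v$ defines the state
\[
\rho_v(x,y)=\bigl|\{(i,j): i<j,\ e_i\in x,\ e_j\in y\}\bigr| \bmod 2 .
\]
Since $x$ and $y$ have even size, this value does not depend on the choice of the first edge. It depends only on the circular order of $x\cup y$.

A \emph{state of $G$} is a family $\lambda=(\lambda_v)_{v\in V}$ of states. For a test pair $\alpha,\beta$ of a band $I$ we set
\[
\ip\alpha\beta_\lambda=|\alpha\cap\beta|+\sum_{v\text{ in }I}\lambda_v(\alpha_v,\beta_v) \pmod 2 .
\]
This expression is bilinear in $\alpha$ and $\beta$. The state $\lambda$ is \emph{valid} if it vanishes on all test pairs.

\begin{lemma}\label{le:parity}
Let $\rho$ be the state defined by the rotations of a strip drawing, and let $\crs(e,f)$ be the number of crossings between $e$ and $f$ in that drawing. For every test pair,
\[
\ip\alpha\beta_\rho\equiv\sum_{e\in\alpha,\ f\in\beta,\ e\ne f}\crs(e,f)\pmod 2 .
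\]
In particular, the state of a strip-planar drawing is valid.
\end{lemma}

\begin{proof}
Neither boundary line of the band is crossed by both chains. Hence their common edges, and all crossings between them, lie inside the band.

Perturb $\beta$ by turning each of its edges slightly counterclockwise around each endpoint, and by moving its vertices slightly. Near a vertex $v$ this creates $\rho_v(\alpha_v,\beta_v)$ crossings with $\alpha$, modulo~$2$. The copy of a common edge starts on one side of the original and arrives on the other, so it contributes one more crossing. The total number of crossings is thus congruent to the sum of the two sides of the formula.

Cut both chains off at the boundary of the band. Each has an even number of ends. By the definition of a test pair, the ends of each chain can be joined in pairs by curves that create no new crossing between the two chains. We obtain two systems of closed curves in the plane, and these cross an even number of times.
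\end{proof}

\begin{theorem}\label{th:char}
A strip graph is strip planar if and only if it has a valid state.
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{le:parity}. Suppose that $\lambda$ is valid.

We may assume that $G$ is proper. Indeed, subdividing an edge in an intermediate strip gives a bijection between chains, and the new vertex has a unique state. If both chains of a test pair contain the subdivided edge, then the new vertex and the new edge each add $1$ to $\ip\alpha\beta_\lambda$. Otherwise nothing changes.

Number the strips $1,\dots,k$. Let $E_i$ be the set of edges that meet strip $i$, and let $X_i=E_i\cap E_{i+1}$. Let $Z_i\subseteq\mathbb F_2^{E_i}$ be the space of chains of the band $[i,i]$.

Fix any strip drawing, with state $\rho$. If $v$ lies in strip $i$ and $e\in E_i$ is not incident to $v$, we can pull $e$ over $v$ inside strip $i$. This changes the parity of $\crs(e,f)$ exactly for the edges $f$ incident to $v$.

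Suppose that $G$ is not strip planar. By Theorem~\ref{th:ht}, no sequence of such moves makes all independent pairs cross evenly. By linear duality, there is a set $z$ of pairs of independent edges, each contained in some $E_i$, such that
\begin{equation}\label{eq:odd}
\sum_{\{e,f\}\in z}\crs(e,f)\ \text{ is odd},
\end{equation}
and such that every move changes an even number of pairs of $z$.

View $z$ as a symmetric matrix, and let $z_i$ be its restriction to $E_i\times E_i$. The entry $z(e,f)$ is zero if $e$ and $f$ are equal or adjacent. Together with the condition on the moves, this says that every row of $z_i$ belongs to $Z_i$. Hence $z_i$ is an alternating element of $Z_i\otimes Z_i$.

\begin{claim}\label{cl:products}
There are test pairs $(\alpha_t,\beta_t)$ with bands $I_t$ such that, for all $i$ and all $e,f\in E_i$,
\[
z(e,f)=\sum_t\bigl(\alpha_t(e)\beta_t(f)+\alpha_t(f)\beta_t(e)\bigr).
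\]
Moreover, the terms with $i\notin I_t$ are zero.
\end{claim}

\begin{proof}
Consider the restriction maps
\[
Z_1\to\mathbb F_2^{X_1}\leftarrow Z_2\to\mathbb F_2^{X_2}\leftarrow\dots\leftarrow Z_k .
\]
By Gabriel's theorem~\cite{gabriel}, in the form used for zigzag persistence~\cite{zigzag}, this diagram is a direct sum of interval diagrams. An interval diagram has one-dimensional spaces and identity maps on an interval of consecutive positions, and is zero elsewhere.

Consider a summand that involves the spaces $Z_i$ for $i$ in a nonempty interval $J_p$. Its generators in consecutive spaces agree on the sets $X_i$, so their union is a chain $\xi_p$ of the band $J_p$. Since the sum is direct, we have the following.
\begin{itemize}
\item For each $i$, the sets $\xi_p\cap E_i$ with $i\in J_p$ form a basis of $Z_i$.
\item For each $i$, the nonempty sets $\xi_p\cap X_i$ are linearly independent.
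\end{itemize}
Expand $z_i$ in this basis as
\[
z_i=\sum_{p<q}c^i_{pq}\,(\xi_p\otimes\xi_q+\xi_q\otimes\xi_p)\big|_{E_i\times E_i},
\]
where $c^i_{pq}=0$ if $i\notin J_p\cap J_q$. The matrices $z_i$ and $z_{i+1}$ agree on $X_i\times X_i$. Therefore $c^i_{pq}=c^{i+1}_{pq}$ whenever both $\xi_p$ and $\xi_q$ meet $X_i$.

For each $p<q$ and each maximal interval $I$ of indices $i$ with $c^i_{pq}=1$, restrict $\xi_p$ and $\xi_q$ to the edges that meet the band $I$. By the maximality of $I$, no boundary line of $I$ is crossed by both. So they form a test pair.

These pairs give the formula when the sum is taken over the indices $t$ with $i\in I_t$. A nonzero term with $i\notin I_t$ would require both $\alpha_t$ and $\beta_t$ to cross the same boundary line of $I_t$, which is impossible.
\end{proof}

For each vertex $v$, extend the alternating form $\rho_v+\lambda_v$ to an alternating form on all sets of edges at $v$. It can then be written as
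\[
(x,y)\mapsto\sum_{\{e,f\}}\delta^v_{ef}\,\bigl(x(e)y(f)+x(f)y(e)\bigr),
\]
where $\{e,f\}$ ranges over the pairs of edges at $v$. We now use, in order, Claim~\ref{cl:products} together with Lemma~\ref{le:parity}, the validity of $\lambda$, and Claim~\ref{cl:products} again:
\[
\sum_{\{e,f\}\in z}\crs(e,f)
\equiv\sum_t\ip{\alpha_t}{\beta_t}_\rho
=\sum_t\bigl(\ip{\alpha_t}{\beta_t}_\rho+\ip{\alpha_t}{\beta_t}_\lambda\bigr)
=\sum_v\sum_{\{e,f\}}\delta^v_{ef}\,z(e,f).
\]
The last sum is zero, since $z$ vanishes on adjacent edges. This contradicts~\eqref{eq:odd}.
\end{proof}

\section{Strip Planarity with Two Disjoint Thetas}\label{se:glue}

In this section we show that two disjoint thetas in a triconnected component allow us to deduce the strip planarity of a graph from that of its proper subgraphs. We begin with two lemmas.

A \emph{decomposition} of a chain $\alpha$ expresses it as a sum of chains of the same band, each closed below if $\alpha$ is, and each closed above if $\alpha$ is. If we decompose both chains of a test pair, then any summand of the first and any summand of the second form a test pair.

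\begin{lemma}\label{le:split}
Let $C$ be a cycle in a strip-planar drawing. Every chain $\alpha$ has a decomposition $\alpha=\alpha^L+\alpha^R$ such that $\alpha^L$ consists of edges of $C$ and of edges of $\alpha$ on one side of $C$, while $\alpha^R$ consists of edges of $C$ and of edges of $\alpha$ on the other side.
\end{lemma}

\begin{proof}
The band is simply connected and $\alpha$ has even degree at every vertex in it. So we can color the regions into which $\alpha$ cuts the band black and white, with different colors on the two sides of each edge of $\alpha$.

A boundary line on which $\alpha$ has no end borders a single region. If this holds for both lines, then they border the same region. Hence we may assume that every such line borders a white region.

Cut the black area along $C$ into two parts, one for each side of $C$. Let $\alpha^L$ be the set of edges that have the first part on exactly one of their sides, and define $\alpha^R$ in the same way for the second part. Both are chains, and their sum is $\alpha$. Neither has an end on a line that borders only white.
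\end{proof}

\begin{lemma}\label{le:rigid}
Let $S$ be a subdivision of a triconnected planar graph, and let $\Theta,\Theta'$ be vertex-disjoint thetas in $S$. We can write $\Theta=C\cup P$, where $C$ is a cycle and $P$ is the third path, so that the following holds. For every edge $f$ of $\Theta'$ and every planar drawing of $S-f$, the edges of $P$ and the vertices of $\Theta'$ lie on opposite sides of $C$.
\end{lemma}

\begin{proof}
In the unique embedding of $S$, the theta $\Theta'$ lies in one of the three faces of $\Theta$. Let $C$ be the boundary of this face. Then $P$ and $\Theta'$ lie on opposite sides of $C$.

The edge $f$ lies on a cycle disjoint from $C$. So its deletion neither splits a bridge of $C$ nor changes any attachment. A planar drawing of $S-f$ therefore assigns the bridges of $C$ in $S$ to the two sides, with no overlap on either side. This assignment is realized by an embedding of $S$, and that embedding is unique.
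\end{proof}

\begin{theorem}\label{th:glue}
Let $G$ be a connected strip graph. Suppose that $G$ contains a subdivision of a triconnected planar graph that has two vertex-disjoint thetas $\Theta$ and $\Theta'$. If $G-f$ is strip planar for every edge $f$ of $\Theta\cup\Theta'$, then $G$ is strip planar.
\end{theorem}

\begin{proof}
For each edge $f$ of $\Theta\cup\Theta'$, fix a strip-planar drawing $\Gamma_f$ of $G-f$. Apply Lemma~\ref{le:rigid} in both directions to write $\Theta=C\cup P$ and $\Theta'=D\cup P'$. Choose an edge $e$ of $P$ and an edge $d$ of $P'$. Then:
\begin{enumerate}
\item[(i)] in $\Gamma_d$, the edge $e$ and the cycle $D$ lie on opposite sides of $C$; and
\item[(ii)] in $\Gamma_f$, for each edge $f$ of $\Theta$, the edge $d$ and the vertices of $C$ lie on opposite sides of $D$.
\end{enumerate}

Orient $C$. After reflecting the drawings in a vertical line if necessary, $D$ lies to the left of $C$ in both $\Gamma_d$ and $\Gamma_e$.

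Let $M$ be the bridge of $C$ in $G$ that contains $\Theta'$. It remains a single bridge when $d$ is deleted. By (i), the bridge that contains $e$ is different from $M$, and it lies to the right of $C$ in $\Gamma_d$.

Let $A$ be the union of the bridges that do not contain $e$ and lie to the left of $C$ in both $\Gamma_d$ and $\Gamma_e$. Let $B$ be the union of all other bridges. Thus $M\subseteq A$, $d\in A$, and $e\in B$.

\begin{claim}\label{cl:three}
Every chain $\alpha$ of $G$ has a decomposition $\alpha=\alpha_0+\alpha_1+\alpha_2$ such that
\begin{itemize}
\item $\alpha_0\subseteq C\cup B$;
\item $\alpha_1\subseteq C\cup A$ and $d\notin\alpha_1$; and
\item $\alpha_2\subseteq M$, and no edge of $\alpha_2$ has an endpoint on $C$.
\end{itemize}
\end{claim}

\begin{proof}
Partition $\alpha$ into cycles inside the band and simple paths that join two ends of $\alpha$. This is a decomposition. Each piece $Q$ has at most two edges incident to any vertex of $G$. So $Q$ misses some edge $f$ of $\Theta$ incident to a fixed branch vertex, and it is a chain of $G-f$.

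Apply Lemma~\ref{le:split} to $Q$ and $D$ in $\Gamma_f$. We get $Q=Q'+Q''$, where $Q'$ belongs to the side of $D$ that contains the vertices of $C$. By (ii), $d\notin Q'$. No edge of $Q''$ has an endpoint on $C$. Since $G-f$ is connected, everything on the side of $Q''$ is connected to $D$ within that side. Hence $Q''\subseteq M$.

Let $\alpha_2$ be the sum of the chains $Q''$. The sum of the chains $Q'$ is a chain of $G-d$. Split it along $C$ in $\Gamma_d$ by Lemma~\ref{le:split}. The left summand does not contain $e$, so we can split it once more along $C$, this time in $\Gamma_e$. Let $\alpha_1$ be the left summand of this second split. Let $\alpha_0$ be the sum of the two right summands.
\end{proof}

We now construct a valid state of $G$. Extend the rotations of $\Gamma_d$ by inserting $d$ arbitrarily, and call the resulting state $\rho$. Similarly, extend the rotations of $\Gamma_e$ to a state $\sigma$. By Lemma~\ref{le:parity}, $\rho$ vanishes on the test pairs that avoid $d$, and $\sigma$ vanishes on those that avoid $e$. Let $\Delta_v=\rho_v+\sigma_v$, which is an alternating form.

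For each vertex $v$, define a linear map $\pi_v$ on the even sets of edges at $v$.
\begin{itemize}
\item If $v\notin C$, then $\pi_v$ is the identity if $v$ is in $A$, and zero if $v$ is in $B$.
\item If $v\in C$, let $c$ and $c'$ be the edges of $C$ at $v$. Then $\pi_v(x)$ is $x\cap A$, with $c$ added if $|x\cap A|$ is odd.
\end{itemize}
Set
\[
\lambda_v(x,y)=\rho_v(x,y)+\Delta_v(\pi_vx,\pi_vy).
\]
The added form is alternating, so $\lambda$ is a state. We use two properties of $\pi_v$:
\begin{enumerate}
\item[(a)] if $x\subseteq C\cup B$, then $\pi_vx=0$; and
\item[(b)] if $x,y\subseteq C\cup A$, then $\Delta_v(\pi_vx,\pi_vy)=\Delta_v(x,y)$.
\end{enumerate}
Only property (b) for $v\in C$ needs an argument. The edges of $A$ at $v$ lie to the left of $C$ in both drawings. Hence $c$ and $c'$ are consecutive, in the same order, in both rotations restricted to $C\cup A$. Say that $c'$ follows $c$. Then $\rho_v(c+c',y)=y(c')=\sigma_v(c+c',y)$ for every even set $y\subseteq C\cup A$, that is, $\Delta_v(c+c',y)=0$. Since $x+\pi_vx$ is either $0$ or $c+c'$, and likewise for $y$, property (b) follows.

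Let $\alpha,\beta$ be a test pair, and decompose both chains by Claim~\ref{cl:three}. Put $\hat\alpha=\alpha_1+\alpha_2$ and $\hat\beta=\beta_1+\beta_2$. These chains lie in $C\cup A$. By (a) and (b),
\[
\ip\alpha\beta_\lambda
=\ip\alpha\beta_\rho+\sum_v\Delta_v(\hat\alpha_v,\hat\beta_v)
=\ip\alpha\beta_\rho+\ip{\hat\alpha}{\hat\beta}_\rho+\ip{\hat\alpha}{\hat\beta}_\sigma ,
\]
where $v$ ranges over the vertices in the band. The last term is zero, because $\hat\alpha$ and $\hat\beta$ avoid $e$. By bilinearity, the other two terms add up to
\[
\Bigl(\ip{\alpha_0}{\beta_0}_\rho+\ip{\alpha_0}{\beta_1}_\rho+\ip{\alpha_1}{\beta_0}_\rho\Bigr)
+\Bigl(\ip{\alpha_0}{\beta_2}_\rho+\ip{\alpha_2}{\beta_0}_\rho\Bigr).
\]
The first three terms are zero, because they are values of $\rho$ on test pairs that avoid $d$. The last two are zero, because the chains involved have no vertex in common. Hence $\lambda$ is valid, and $G$ is strip planar by Theorem~\ref{th:char}.
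\end{proof}

\section{Obstructions}\label{se:obstructions}

To pass from thetas to treewidth we need the following statement about planar graphs. We postpone its proof to Section~\ref{se:thetas}.

\begin{theorem}\label{th:thetas}
Every planar graph of treewidth at least~$5$ contains two vertex-disjoint thetas.
\end{theorem}

To handle levels we use a standard reduction to strips. Given a level graph $G$, let $G^*$ be the strip graph in which each vertex $v$ lies in strip $3\gamma(v)$ and has two new neighbors of degree one, in strips $3\gamma(v)-1$ and $3\gamma(v)+1$.

\begin{lemma}\label{le:level}
A level graph $G$ is level planar if and only if $G^*$ is strip planar.
\end{lemma}

\begin{proof}
In a level-planar drawing, the new edges can be added as short segments going down and up from each vertex. A vertical rescaling then gives a strip-planar drawing of $G^*$.

Conversely, consider a strip-planar drawing of $G^*$. Its part inside strip $3i$ consists of disjoint stars and arcs, each of which reaches both boundary lines. So they occupy disjoint intervals of the two lines, in the same order. Inside any other strip, the edges of $G$ are disjoint arcs joining the two boundary lines.

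Delete the new vertices. Keep the crossing points with the lines $\ell_j$, and redraw each arc and each star with straight segments, placing the centers of the stars on the middle line of their strip. The result is planar and its edges are $y$-monotone. After rescaling, it is a level-planar drawing of $G$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{th:main}
Let $G$ be an obstruction to {\sc Strip Planarity} or to {\sc Level Planarity}. Then either
\begin{enumerate}
\item $G$ is a subdivision of $K_5$ or $K_{3,3}$; or
\item $G$ is planar, and no subdivision of a triconnected graph in $G$ contains two vertex-disjoint thetas.
\end{enumerate}
In both cases $G$ has treewidth at most~$4$. Consequently, a graph is strip planar (level planar) if and only if all its subgraphs of treewidth at most~$4$ are.
\end{theorem}

\begin{proof}
If $G$ is not planar, then it contains a subdivision of $K_5$ or $K_{3,3}$. This subgraph is a negative instance, so it is all of $G$, and its treewidth is at most~$4$.

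Let $G$ be planar, and suppose that it contains a subdivision of a triconnected graph with two disjoint thetas. For {\sc Strip Planarity}, Theorem~\ref{th:glue} shows that $G$ is positive, a contradiction. For {\sc Level Planarity}, we have $G^*-f=(G-f)^*$ for every edge $f$ of $G$. So Theorem~\ref{th:glue} applies to $G^*$, and Lemma~\ref{le:level} gives the same contradiction.

It remains to bound the treewidth in the second case. If it is at least $5$, then splitting $G$ along cuts of size at most two yields a triconnected topological minor of treewidth at least~$5$. By Theorem~\ref{th:thetas}, this graph contains two disjoint thetas, which we have just excluded.
\end{proof}

The bound is optimal for {\sc Strip Planarity}, since $K_5$ inside a single strip is an obstruction of treewidth~$4$.

We next show that {\sc SEFE} behaves differently. This problem asks for planar drawings of two graphs $G_1$ and $G_2$ on the same vertex set that coincide on the common graph. If the common graph is a forest, such drawings exist if and only if $G_1$ and $G_2$ have planar embeddings with the same rotations on the common graph~\cite{js}.

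\begin{theorem}\label{th:sefe}
For every planar graph $W$, there is an obstruction $\langle G_1,G_2\rangle$ to {\sc SEFE} such that $W$ is a minor of $G_1$.
\end{theorem}

\begin{proof}
After adding edges and vertices, we may assume that $W$ is biconnected. Let its edges be $p_iq_i$, for $i=1,\dots,m$.

For each $i$, the common graph has a star with center $u_i$ and leaves $x_i,a_i,b_i$, and a star with center $v_i$ and leaves $x'_i,a'_i,b'_i$. The vertices of $W$ are isolated in the common graph. The graph $G_1$ has the additional edges $p_ix_i$, $q_ix'_i$, $a_ia'_i$, and $b_ib'_i$. The graph $G_2$ has the additional edges $x'_ix_{i+1}$, $a'_ia_{i+1}$, and $b'_ib_{i+1}$ for $i<m$, and the edges $x'_mx_1$, $a'_mb_1$, and $b'_ma_1$. Clearly, $W$ is a minor of $G_1$.

Give a center the sign $+$ if its leaves appear clockwise in the order listed above, and the sign $-$ otherwise. In a planar theta, the three paths have opposite orders at the two branch vertices. Hence $G_1$ forces $u_i$ and $v_i$ to have opposite signs. The graph $G_2$ forces $v_i$ and $u_{i+1}$ to have opposite signs for $i<m$, and it forces $v_m$ and $u_1$ to have the same sign. Neither graph imposes any other condition on the signs.

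These $2m$ conditions form an inconsistent cycle, so the instance is negative. Deleting any edge removes at least one condition, and the remaining ones can then be satisfied.
\end{proof}

\section{Proof of Theorem~\ref{th:thetas}}\label{se:thetas}

In this section we prove the theorem that was postponed in Section~\ref{se:obstructions}. We first record a sufficient condition for treewidth at most~$3$.

\begin{lemma}\label{le:face}
If the boundary of some face of a plane graph meets every cycle, then the graph has treewidth at most~$3$.
\end{lemma}

\begin{proof}
The hypothesis is preserved by deletions and contractions. It fails for the octahedron and for the pentagonal prism, since in each of them every face is disjoint from some cycle.
\end{proof}

\noindent{\bf Theorem~\ref{th:thetas}.} \emph{Every planar graph of treewidth at least~$5$ contains two vertex-disjoint thetas.}

\begin{proof}
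Thetas are the subdivisions of $K_4$ minus an edge, which has maximum degree~$3$. So the absence of two disjoint thetas is preserved under minors. Let $H$ be a minor-minimal counterexample. Then all proper minors of $H$ have treewidth at most~$4$, and hence $H$ is triconnected. Also, $H$ has at least six vertices.

Embed $H$ in the sphere and identify faces with their boundary cycles. Two faces meet in at most a vertex or an edge. Two faces that share an edge form a theta.

\begin{claim}\label{cl:cuts}
Let $S$ be a set of three vertices. Suppose that the other vertices are partitioned into nonempty sets $X$ and $Y$ with no edge between them. Then $S$ is independent, and $X$ or $Y$ is a single vertex. In particular, no vertex of degree~$3$ lies on a triangle.
\end{claim}

\begin{proof}
If $H[Y\cup S]$ contains a cycle, then Menger's theorem gives three disjoint paths from $S$ to this cycle inside $H[Y\cup S]$. So $H[X\cup S]$, with a triangle added on $S$, is a proper minor of $H$. If $H[X\cup S]$ also contains a cycle, then $H$ is a subgraph of a clique-sum of two proper minors, which is impossible.

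We may thus assume that $H[X\cup S]$ is a forest. It has at most $|X|+2$ edges. Since the vertices of $X$ have degree at least~$3$, it has at least $3|X|-(|X|-1)$ edges. Hence $|X|=1$, and $S$ is independent.

For the last statement, take $S$ to be the neighborhood of a vertex of degree~$3$.
\end{proof}

Let $u$ be any vertex, and let $F_1,\dots,F_N$ be the faces around it, in circular order. The graph $H-u$ has treewidth at least~$4$. By Lemma~\ref{le:face}, some cycle is disjoint from $F_1\cup\dots\cup F_N$. Therefore some face $K$ is disjoint from $F_1\cup\dots\cup F_N$.

Call a face \emph{special} if it shares an edge with $K$. There is one special face for each edge of $K$, so there are at least three. None of them contains $u$. For a special face $\Phi$, the thetas $K\cup\Phi$ and $F_j\cup F_{j+1}$ must intersect. Hence:
\begin{equation}\label{eq:cover}
\text{every special face meets at least one of any two consecutive faces at $u$.}
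\end{equation}
If $F_j$ is a triangle, we call its edge that is not incident to $u$ its \emph{base}.

\begin{claim}\label{cl:base}
If a special face $\Phi$ meets two non-consecutive faces $F_i$ and $F_j$, then it contains the base of a triangular face at $u$ that is consecutive to both $F_i$ and $F_j$.
\end{claim}

\begin{proof}
Choose vertices $a\in\Phi\cap F_i$ and $b\in\Phi\cap F_j$. They are distinct, since $F_i\cap F_j=\{u\}$. There is a simple closed curve through the faces $F_i$, $\Phi$, and $F_j$ that meets $H$ exactly in $S=\{u,a,b\}$. Each side of this curve contains at least two edges incident to $u$.

Suppose that both sides contain vertices. By Claim~\ref{cl:cuts}, $S$ is independent and one side has a single vertex. That side would contain at most one edge incident to $u$, a contradiction.

So one side contains no vertex. The edges at $u$ on that side are $ua$ and $ub$, and the face between them is the triangle $uab$. The face $\Phi$ contains $a$ and $b$, and hence it contains the edge $ab$.
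\end{proof}

Suppose first that $N\ge4$. By~\eqref{eq:cover}, every special face meets two non-consecutive faces at $u$. By Claim~\ref{cl:base}, it contains a base.

Assume that $N\ge5$, and that the special face $\Phi$ contains the base of $F_2$. By~\eqref{eq:cover}, $\Phi$ also meets $F_4$ or $F_5$, and neither of these is consecutive to $F_2$. By Claim~\ref{cl:base}, $\Phi$ contains the base of $F_1$ or of $F_3$. The common vertex of the two bases then has degree~$3$ and lies on a triangle. This contradicts Claim~\ref{cl:cuts}.

Hence $N=4$. Distinct special faces contain distinct bases, so at least three of the faces at $u$ are triangles. Since $u$ was arbitrary, every vertex of degree at least~$4$ has degree exactly~$4$ and lies on at least three triangular faces.

Among the triangles at $u$ whose bases lie on special faces, two are consecutive. Let $uq$ be their common edge. The vertex $q$ lies on a triangle, so it has degree at least~$4$. It also lies on two distinct special faces. Neither of these is a triangle, since each contains both an edge of $K$ and a base. This contradicts the previous paragraph applied to $q$.

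It follows that $H$ is cubic, and by Claim~\ref{cl:cuts} it has no triangle. In a cubic graph, two faces that meet share an edge. By~\eqref{eq:cover}, a special face $\Phi$ shares edges with two of the three faces at $u$, say with $F_1$ and $F_2$. These two edges, together with the common edge $up$ of $F_1$ and $F_2$, form an edge cut.

Counting degrees shows that each side of this cut has an odd number of vertices, and that a side with three vertices is a triangle. Suppose that both sides have at least five vertices. Then three vertices on one side that cover the three cut edges violate Claim~\ref{cl:cuts}. So one side is a single vertex. This vertex is $p$, because $u\notin\Phi$.

Thus every special face is the unique face that contains some neighbor of $u$ but not $u$ itself. There are at most three such faces, so $K$ is a triangle. This final contradiction proves the theorem.
\end{proof}

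\section{Conclusions and Open Problems}

We have shown that a graph that fails to be strip planar, or level planar, fails on a subgraph of treewidth at most~$4$. The obstructions follow infinitely many patterns, but they are never wider than Kuratowski's graphs.

The main open question is whether the obstructions to {\sc C-Planarity with Embedded Pipes}, or to {\sc C-Planarity} itself, have bounded treewidth. Our proof does not reach these problems. It depends on Claim~\ref{cl:products}, which expresses every linear constraint through pairs of chains, and on the fact that chains are sums of simple paths and cycles. Both rely on the linear arrangement of the strips. By Theorem~\ref{th:sefe}, a positive answer cannot follow from the reduction to {\sc SEFE} alone.

For strips and levels, we ask whether planar obstructions always have treewidth at most~$3$, and whether the pathwidth of obstructions is bounded. A bound on the pathwidth would be a further step toward an explicit description of all obstructions.

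\end{document}
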